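# Group identities on symmetric units in integral and modular group rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary group $G$, we show that the symmetric units of $\mathbb ZG$ satisfy a group identity only if they commute, and we give a necessary and sufficient condition for this. In particular, if $G$ is torsion-free and $\mathbb ZG$ has a nontrivial unit, then $U(\mathbb ZG)$ satisfies no identity. The main tool is that two noncommuting invertible positive operators never generate a group with an identity. For torsion $G$, we determine when the symmetric units of $KG$ satisfy an identity for every field $K$ of prime characteristic, including finite fields and characteristic $2$.

---

Let $K$ be a commutative ring, $G$ a group, and $U(KG)$ the unit group of $KG$. We write $*$ for the $K$-linear involution of $KG$ that inverts the elements of $G$, and call its fixed points *symmetric*. A subset of a group *satisfies a group identity* if some nontrivial element of a free group takes the value $1$ under all substitutions from that subset.

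Bovdi, Kovács and Sehgal [4] asked when the symmetric units form a group, that is, when they satisfy the commutative law. They gave the answer for locally finite $p$-groups in characteristic $p$. The wider problem is to decide when the symmetric units satisfy any identity at all. Two cases have resisted solution. For groups with elements of infinite order, the known criteria assume a condition such as unique products, which excludes unexpected units from the outset. For torsion groups, the classification assumes that $K$ is an infinite field of characteristic other than $2$. We settle the first case for $K=\mathbb Z$, and the second for all fields.

**Theorem 1.** *Let $G$ be any group and $T$ the set of its elements of finite order. The following are equivalent:*

**(i)** *the symmetric units of $\mathbb ZG$ satisfy a group identity;*

**(ii)** *the symmetric units of $\mathbb ZG$ form a group;*

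**(iii)** *$T$ is an abelian group or a Hamiltonian $2$-group, every subgroup of $T$ is normal in $G$, and $U(\mathbb ZG)=U(\mathbb ZT)\,G$.*

*The group $U(\mathbb ZG)$ satisfies an identity if and only if $G$ does and these conditions hold. If they fail and $G$ is residually finite, then $U(\mathbb ZG)$ has a nonabelian free subgroup.*

For torsion-free $G$ this is a dichotomy: either $U(\mathbb ZG)=\pm G$, or not even the symmetric units satisfy an identity. The last condition in (iii) cannot be omitted, since the integral group ring of the torsion-free Promislow group has nontrivial units [14], [2]. Its necessity rests on the following result.

**Theorem 2.** *Let $h,k$ be invertible positive operators on a Hilbert space, and let $\Gamma=\langle h,k\rangle$. If the elements $\gamma^*\gamma$ with $\gamma\in\Gamma$ satisfy a group identity, in particular if $\Gamma$ does, then $hk=kh$.*

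The modular result is as follows.

**Theorem 3.** *Let $K$ be a field of characteristic $p>0$ and $G$ a torsion group. The symmetric units of $KG$ satisfy a group identity if and only if $G$ has a subgroup of finite index whose commutator subgroup is a finite $p$-group, and one of the following holds:*

**(i)** *$K$ is finite and $G$ has finite exponent;*

**(ii)** *$G/N$ is abelian for some normal $p$-subgroup $N$ of finite exponent;*

**(iii)** *$p$ is odd, $G$ has finite exponent, and $G/O_p(G)$ is a Hamiltonian $2$-group;*

**(iv)** *$p=2$, and $G/N$ is generalized dihedral for some normal $2$-subgroup $N$ of finite exponent.*

Here a generalized dihedral group is a semidirect product $C\rtimes\langle t\rangle$ in which $C$ is abelian and $t$ is an involution inverting $C$.

The first condition in Theorem 3 follows from a much weaker hypothesis. A *Laurent polynomial identity* is a nonzero element of the group algebra of a free group that vanishes on the units in question.

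**Theorem 4.** *Let $K$ be any field and $G$ a torsion group. The symmetric units of $KG$ satisfy a Laurent polynomial identity if and only if $KG$ satisfies a polynomial identity.*

The restrictions on $T$ in Theorem 1 go back to Hartley and Pickel [8] and, for commuting symmetric units, to Bovdi and Parmenter [5]. The converse in [5] needs an additional hypothesis on $G/T$. For non-torsion groups over fields see [3], [18] and the book [9].

Giambruno, Sehgal and Valenti [7] proved Theorem 3 for infinite $K$ and odd $p$, and also treated characteristic $0$. We use their theorem at one point. Case (iv) has no counterpart there, nor in the classification for the full unit group [11].

Theorem 4 contains Hartley's conjecture, proved in general by Liu [10]. It also answers the question raised by Broche, Gonçalves and del Río [6], whether every Laurent polynomial identity of $U(KG)$ forces a polynomial identity. We do not treat non-torsion groups over fields, and we do not know whether residual finiteness is needed at the end of Theorem 1.

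---

We prove Theorems 2, 1, 4 and 3, in that order. We write $[x,y]=xy-yx$, use $(x,y)$ for group commutators, and let $\widehat M$ be the sum of the elements of a finite group $M$. The FC-centre of $G$ is denoted by $\Delta(G)$. Standard facts on group rings may be found in [15] and [17]. We often use *Neumann's lemma*: a group is not a union of finitely many cosets of subgroups of infinite index.

The elements $y^jxy^j$ $(j\ge1)$ are free generators of a subgroup of the free group on $x,y$. If $x=u^*u$ and $y=v^*v$, then $y^jxy^j=(uy^j)^*(uy^j)$. So any of the identities above yields one in two variables. In Theorems 1–3 we may therefore work with a word $w\ne1$ such that
$$w(u^*u,v^*v)=1\tag{1}$$
for all $u,v$ in the relevant group.

**Lemma 1.** *Let $c$ be an invertible $2\times2$ matrix over a field, with no zero entry. Let $\tau=\operatorname{diag}(t,t^{-1})$, with $t$ an indeterminate. Then $w(\tau,c^{-1}\tau c)\neq1$.*

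*Proof.* Let $\ell$ be the length of $w$. The coefficient of $t^\ell$ is a product in which diagonal matrix units alternate with $c^{\pm1}$. Neither $c$ nor $c^{-1}$ has a zero entry, so this product is nonzero. ∎

The next lemma is the core of Theorem 2.

**Lemma 2.** *Let $L$ be a norm-closed real Lie algebra of bounded operators on a Hilbert space, closed under adjoints. If $w(e^A,e^B)=1$ for all self-adjoint $A,B\in L$, then the self-adjoint elements of $L$ commute.*

*Proof.* Suppose that $X\in L$ is self-adjoint and that $\delta=\operatorname{ad}X$ is nonzero on $L$. Give the abstract complexification of $L$ the norm $\max(\|Z_1+iZ_2\|,\|Z_1-iZ_2\|)$. For real $s$, the map $e^{is\delta}$ conjugates the two operators in this expression by $e^{isX}$ and $e^{-isX}$. It is therefore an isometry, so $\delta$ has real spectrum.

By Gelfand's theorem, an invertible isometry with spectrum $\{1\}$ is the identity. Hence the spectrum of $\delta$ is not $\{0\}$. Changing the sign of $X$ if necessary, we may assume that its largest point $r$ is positive. Then $\delta-2r$ is invertible, and $r$ is an approximate eigenvalue. Taking real or imaginary parts gives $Z_m\in L$ with $\|Z_m\|=1$ and $\delta Z_m-rZ_m\to0$.

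Pass to the $C^*$-algebra of bounded sequences of operators modulo null sequences. The bounded sequences from $L$ give a $*$-closed real Lie algebra $L^\infty$ in it, whose self-adjoint elements again satisfy $w(e^A,e^B)=1$. The class $E$ of $(Z_m)$ is nonzero and satisfies $[X,E]=rE$. On $L^\infty$, the map $\operatorname{ad}X$ does not have the eigenvalue $2r$. Taking adjoints, it does not have the eigenvalue $-2r$ either.

Put $F=E^*$ and $H=[E,F]$, so that $H$ is self-adjoint and commutes with $X$. Define
$$E_0=E,\qquad E_{n+1}=\tfrac12[H,E_n],\qquad F_n=E_n^*,\qquad H_n=[E_n,F].$$
The $E_n$ belong to the eigenvalue $r$ and the $F_n$ to $-r$, so $[E_i,E_j]=[F_i,F_j]=0$. We claim that
$$[E_i,F_j]=H_{i+j},\qquad [H_i,E_j]=2E_{i+j+1},\qquad [H_i,F_j]=-2F_{i+j+1}.\tag{2}$$
This is a form of power-associativity in Jordan pairs [12], and has a short direct proof.

Assume the first formula for $i+j\le n$. The expression $[[E_a,F_b],E_c]$ is symmetric in $a$ and $c$. So for $i+j=n$,
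$$[H_i,E_j]=[[E_0,F_i],E_j]=[[E_j,F_i],E_0]=[[E_n,F_0],E_0]=[H,E_n]=2E_{n+1}.$$
Since $H_i^*=[E,F_i]=H_i$, the third formula follows by taking adjoints.

Now put $c_i=[E_i,F_{n+1-i}]$. Expanding $[H,[E_i,F_{n-i}]]$ and $[H_n,[E,F]]$ gives
$$[H,H_n]=2(c_{i+1}-c_i)\quad(0\le i\le n),\qquad [H_n,H]=2(c_{n+1}-c_0).$$
Thus $(n+2)[H,H_n]=0$, and all the $c_i$ are equal. This proves (2) by induction. Expanding $[H_i,[E_j,F]]$ now gives $[H_i,H_j]=0$.

Let $e,f,\eta=[e,f]$ be the standard basis of $\mathfrak{sl}_2(\mathbb R)$. The relations just proved say that
$$e\,t^{2n+1}\mapsto E_n,\qquad f\,t^{2n+1}\mapsto F_n,\qquad \eta\, t^{2n+2}\mapsto H_n$$
defines a homomorphism $\psi$ on the subalgebra of $\mathfrak{sl}_2(\mathbb R[t])$ spanned by these elements.

By the Campbell–Hausdorff formula, for small $s,s'$ we have
$$\log w(e^{sA},e^{s'B})=\sum w_{ij}(A,B)\,s^is'^j,$$
where $w_{ij}$ is a Lie polynomial of bidegree $(i,j)$. Lemma 1 shows that $w(e^{s(e+f)},e^{s\eta})$ is not identically $1$. So $w_{ij}(e+f,\eta)\ne0$ for some $i,j$.

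On the other hand, $w_{ij}(E+F,H)=0$. Therefore $\psi$ kills the nonzero element $w_{ij}(e+f,\eta)\,t^{i+2j}$. For some $n$, this gives either $H_n=0$ or a nontrivial linear relation between $E_n$ and $F_n$. These last two elements belong to different eigenvalues and are adjoint to each other, so in both cases $E_{n+1}=0$.

It follows that $e^{isH}Ee^{-isH}$ is a polynomial in $s$. Being bounded, it is constant. Thus $H$ commutes with $E$, and hence with $F$.

Since $[X,E^m]=mrE^m$ and $\operatorname{ad}X$ is bounded, $E^m=0$ for some $m$. Commuting this equation $m$ times with $F$ gives $m!\,H^m=0$, as in Jacobson's lemma. So the self-adjoint element $H$ is zero. Then $E$ is normal and nilpotent, whence $E=0$, a contradiction. ∎

To deduce Theorem 2, put $X=\log h$ and $Y=\log k$. In (1), substitute for $u$ and $v$ two products of the form $e^{z_1X}e^{z_2Y}e^{z_3X}\cdots$ with independent exponents. For $u^*$ and $v^*$, substitute the same products in reverse order.

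The difference of the two sides is an entire function of the exponents, and it vanishes when they are all integers. As a function of one exponent $z$, the others being fixed, its norm is at most $Ce^{c|\operatorname{Re}z|}$, because $e^{isX}$ and $e^{isY}$ are unitary for real $s$. By Carlson's theorem, an entire function with such a bound that vanishes at the positive integers is zero. Applying this to matrix coefficients, one exponent at a time, we find that the difference vanishes identically.

Thus (1) holds in the group generated by all $e^{sX},e^{sY}$ with $s$ real. It then holds in the norm closure $\overline\Gamma$ of that group among the invertible operators. By the Lie–Trotter product and commutator formulas,
$$L=\{\,Z\mid e^{sZ}\in\overline\Gamma\text{ for all }s\in\mathbb R\,\}$$
is a closed real Lie algebra. It is $*$-closed and contains $X$ and $Y$. Taking $u=e^{A/2}$ and $v=e^{B/2}$ in (1) verifies the hypothesis of Lemma 2. So $XY=YX$, and Theorem 2 is proved.

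---

We turn to Theorem 1. On $\ell^2(G)$, the involution of $\mathbb ZG$ is the adjoint, and the units $u^*u$ are invertible positive operators. We call these the *positive units*. Their set is closed under inversion and under conjugation by $G$. If (i) holds, they commute by Theorem 2. So the next lemma shows that (i) implies (iii).

**Lemma 3.** *If the positive units of $\mathbb ZG$ commute, then condition (iii) of Theorem 1 holds.*

*Proof.* Let $a\in\mathbb ZG$ with $a^2=0$. The pair $a,a^*$ was used in [13] to construct free subgroups; we need much less. The two units $(1\pm a)^*(1\pm a)$ commute, which gives $aa^*a=a^*aa^*$. Multiplying on the left by $a$ gives $(aa^*)^2=0$, so $a=0$. Thus *$\mathbb QG$ has no nonzero nilpotent elements*, and its idempotents are central.

In particular $(1-t)g\widehat{\langle t\rangle}=0$ for $t\in T$ and $g\in G$, so $\langle t\rangle$ is normal. Hence $T$ is a subgroup of $\Delta(G)$, all of whose subgroups are normal in $G$.

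If $T$ is neither abelian nor a Hamiltonian $2$-group, it contains $\langle i,j\rangle\times\langle c\rangle$, where $\langle i,j\rangle$ is quaternion of order $8$ and $c$ has odd prime order $p$. Put $x=ic$, and take the Bass unit
$$u=(1+x+\dots+x^{2p})^2-(p+1)\widehat{\langle x\rangle}.$$
In a faithful irreducible unitary representation $\rho$ of this subgroup, $x$ has eigenvalues $\pm\xi$, where $\xi$ is a primitive $4p$-th root of unity. The eigenvalues $((1+\xi)/(1-\xi))^{\pm2}$ of $\rho(u)$ have different absolute values. Thus $\rho(u^*u)=\alpha+\beta\rho(i)$ with $\beta\ne0$. The same construction with $j$ gives a positive unit that does not commute with $u^*u$. This proves the assertions about $T$.

Next we show that *the positive units lie in $\mathbb ZT$*. The algebra $\mathbb QT$ is a directed union of finite products of division rings. Its idempotents are central in $\mathbb QG$, and hence self-adjoint. Let $\mathfrak m$ be a maximal ideal of $\mathbb QT$. It is generated by idempotents, and $D=\mathbb QT/\mathfrak m$ is a division ring. The ring
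$$R=\mathbb QG/\mathfrak m\mathbb QG$$
is a crossed product of the torsion-free group $G/T$ over $D$.

The part of $R$ supported on an abelian subgroup of $G/T$ is a domain, and each of its units is supported on one element, because such a subgroup can be ordered. Recall also that the FC-centre of a torsion-free group is abelian.

We claim that $R$ is a domain. Suppose $rs\in\mathfrak m\mathbb QG$, with neither factor in that ideal. After multiplying $r$ on the left and $s$ on the right by group elements, we may assume that their components in $\mathbb QT$ lie outside $\mathfrak m$. There is an idempotent $e\in\mathbb QT\setminus\mathfrak m$ with $ers=0$. Since there are no nilpotent elements, $ergs=0$ for all $g\in G$.

Passman's $\Delta$-lemma [15, Chapter 4] now gives $e\,\theta(r)\theta(s)=0$, where $\theta$ is the projection onto $\mathbb Q\Delta(G)$. This is impossible: the images of $\theta(r)$ and $\theta(s)$ in $R$ are nonzero and are supported on the abelian group $\Delta(G)/T$.

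Let $P$ be the image in $R$ of the set of positive units, and let $R_0$ be its centralizer. Let $C$ be the normal subgroup consisting of the elements of $G$ whose images lie in $R_0$. We use Dedekind's argument to show that elements in distinct cosets of $C$ are left independent over $R_0$.

Take a shortest relation $\sum a_ig_i=0$. For $h\in P$ put $h_i=g_ihg_i^{-1}\in P$. Multiplying the relation by $h$ on the right, and by $h_1$ on the left, gives $\sum a_i(h_i-h_1)g_i=0$. This relation is shorter, and $R$ is a domain, so $h_i=h_1$ for all $i$ and $h$. Thus all the $g_i$ lie in one coset of $C$, which is absurd.

Now write $h\in P$ as a rational combination of group elements. Since $h\in R_0$, independence shows that $h$ lies in the image of $\mathbb QC$. Its support in $G/T$ is a finite subset of $CT/T$, invariant under conjugation by $C$. It therefore lies in the abelian group $\Delta(CT/T)$.

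The same holds for $h^{-1}$, so the support of $h$ is a single element. By symmetry, that element equals its inverse, and so it is $1$. Thus the components of a positive unit outside $T$ have coefficients in every $\mathfrak m$, and they vanish.

Finally, let $u$ be any unit. Write $u=\sum a_xx$, with $a_x\in\mathbb ZT$ and $x$ running over a transversal of $T$. Then $h=uu^*$ lies in $\mathbb ZT$, so $h=\sum a_xa_x^*$. If $\operatorname{tr}$ denotes the coefficient of $1$, then
$$1=\sum_x\operatorname{tr}(a_x^*h^{-1}a_x).$$
Each summand is a nonnegative integer, and it is zero only when $a_x=0$. So exactly one $a_x$ is nonzero, and $u\in U(\mathbb ZT)G$. ∎

Conversely, assume (iii). A symmetric unit is supported on one coset of $T$, and that coset is closed under inversion. So the unit lies in $\mathbb ZT$, where all symmetric elements are central. This gives (ii). Symmetric units that form a group commute, so (ii) implies (i).

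Under these conditions, $U(\mathbb ZT)$ is abelian or, by Higman's theorem, equal to $\pm T$. Thus $U(\mathbb ZG)$ is an extension of a metabelian group by $G/T$. It therefore satisfies an identity exactly when $G$ does.

If the conditions fail, Lemma 3 provides noncommuting positive units $h,k$. When $G$ is residually finite, their images still fail to commute in the group ring of some finite quotient. These images are positive definite matrices. By Theorem 2, the group they generate is not virtually soluble. By the Tits alternative [19], it has a nonabelian free subgroup, and this lifts to $\langle h,k\rangle$. The proof of Theorem 1 is complete.

---

From now on, $K$ is a field of characteristic $p\ge0$ and $G$ is a torsion group. We use the theorem of Isaacs and Passman [15, Corollaries 5.3.8 and 5.3.10]: *$KG$ satisfies a polynomial identity if and only if $G$ has a subgroup of finite index whose commutator subgroup is a finite $p$-group* (trivial, when $p=0$).

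Only the 'only if' part of Theorem 4 needs proof. Fix a nonzero Laurent polynomial $f$ in two noncommuting variables. Call $G$ *admissible* if $f(u^*u,v^*v)=0$ for all $u,v\in U(KG)$. This property passes to subgroups.

It also passes to $G/M$ when $M$ is finite, because units lift. Indeed, the radical $J(KM)$ generates a nilpotent ideal of $KG$. Modulo that ideal, the idempotent belonging to the trivial $M$-module is central and splits off $K[G/M]$ as a direct factor. When $G$ is locally finite, units lift from every $K[G/N]$, since they lift along surjections of finite-dimensional algebras.

**Lemma 4.** *An admissible torsion group $G\ne1$ has a nontrivial finite normal subgroup.*

*Proof.* Otherwise, by Dietzmann's lemma, every nonidentity element has a centralizer of infinite index.

We first show that $G$ is not a finite union of cosets of subgroups of infinite index and sets of the form $Q(c,d)=\{x\mid x^{-1}=cxd\}$. Suppose it is. By Neumann's lemma, we can choose distinct $g_1,g_2,\dots$ inductively so that the following holds. For $i<j<k$, the element $x=g_i^{-1}g_j$ lies in none of the given cosets, and $y=g_j^{-1}g_k$ satisfies none of the equations $y^{-1}xy=dcx$ belonging to the given pairs $(c,d)$. By Ramsey's theorem, some such $x$, $y$ and $xy$ lie in the same $Q(c,d)$. Then $cxyd=(cyd)(cxd)$, so $y^{-1}xy=dcx$, a contradiction.

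Let $\mathcal F$ be the $K$-algebra of the free product of $G$ with the free monoid on symbols $X_1,X_1^*,X_2,X_2^*,\dots$. We claim that *no nonzero element of $\mathcal F$ vanishes under all substitutions $X_i\mapsto r_i$, $X_i^*\mapsto r_i^*$ from $KG$.*

By linearizing a multihomogeneous part of highest degree, we may assume that each variable occurs exactly once, starred or not, in each word. Substitute group elements for the variables one at a time. The values that would make two distinct words equal lie in a single point, a coset of the centralizer of a nonidentity element, or a set $Q(c,d)$. So the words can be kept distinct throughout, which proves the claim. Two nonzero elements of $\mathcal F$ can also be made nonzero simultaneously: join them by a new variable.

For any $a\ne0$ in $KG$, there is a conjugate $a'=g^{-1}ag$ such that all products of one of $a,a^*$ with one of $a',a'^*$, in either order, are nonzero. Indeed, cancellation in these products confines $g$ to finitely many cosets of subgroups of infinite index.

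Some cyclic subgroup $\langle t\rangle$ is not normal, so there is a nonzero $a=(1-t)g\widehat{\langle t\rangle}$, and $a^2=0$. Put $u=1+a'Xa'$. The elements $a^*u^*ua$ and $a(u^*u)^{-1}a^*$ of $\mathcal F$ are nonzero, as their terms linear in $X$ show. Choose a value of $X$ for which both remain nonzero. Then $b=uau^{-1}\in KG$ satisfies
$$b^2=0,\qquad b^*b\ne0,\qquad bb^*\ne0.$$

Choose $b'$ for $b$ as above, and now put $u=1+bXb$ and $v=1+b'Yb'$. The leading terms of $u^*u$ and its inverse are
$$b^*X^*b^*bXb\qquad\text{and}\qquad bXbb^*X^*b^*,$$
and similarly for $v$. For a reduced word in $u^*u$ and $v^*v$, the product of the corresponding leading terms is nonzero, and its sequence of symbols $X,X^*,Y,Y^*$ determines the word. Hence $f(u^*u,v^*v)\neq0$ in $\mathcal F$. By the claim, $G$ is not admissible. ∎

Let $G$ be admissible. By Zorn's lemma, there is a locally finite normal subgroup $N$ maximal subject to $G/N$ being admissible. Here we use that a unit modulo the union of a chain is already a unit modulo one member. By Lemma 4, $N=G$. So *$G$ is locally finite*, and Lemma 4 applies to all its quotients.

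It follows that *in any quotient of $G$, every nontrivial normal subgroup $P$ contains a nontrivial finite normal subgroup.* To see this, take a normal subgroup $N$ maximal with $N\cap P=1$, and a nontrivial finite normal subgroup $M/N$. Then $M\cap P$ will do.

**Lemma 5.** *There is a bound $d$ on the degrees of the irreducible representations over $\overline K$ of the finite subgroups of admissible groups.*

*Proof.* Let $H$ be finite and admissible. If $K$ is infinite, Zariski density allows us to replace it by $\overline K$. The identity passes to $KH/J(KH)$. The simple components of this algebra are matrix algebras over finite or algebraically closed fields.

A component of degree $n$ is either exchanged with another by $*$, or carries the adjoint involution of a nondegenerate symmetric, alternating or hermitian form. Over these fields, such a form has a hyperbolic subspace of dimension at least $n-2$. In either case, the component contains an idempotent $e$ of rank $k\ge n/2-1$ with $ee^*=e^*e=0$.

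For a unit $y$ of the corner algebra defined by $e$, the element $u=y+1-e$ satisfies
$$u^*u=y+y^*+1-e-e^*.$$
So $f$ vanishes on $GL_k(K)$. Choose a finite quotient of the free group in which the words occurring in $f$ remain distinct. Its regular representation shows that $k$ is less than its order. ∎

By Lemma 5, the group algebra of any $p'$-subgroup of an admissible group satisfies a polynomial identity. So *these $p'$-subgroups are abelian-by-finite*. This finishes the proof when $p=0$, and we now assume $p>0$.

**Lemma 6.** *If $G$ is admissible, then $K[G/M]$ satisfies a polynomial identity for some finite normal subgroup $M$.*

*Proof.* Following the Magnus method used in [7], expand $f(1+X,1+Y)$ as a power series. It is nonzero. Take a nonzero bihomogeneous part of least total degree $n$, say of bidegree $(k,n-k)$, and let $\varphi$ be its complete linearization.

Suppose first that there are finite normal subgroups $1=M_0<\dots<M_n$ with every index $|M_i:M_{i-1}|$ divisible by $p$. Choose $z_i\in J(KM_i)$ mapping to the sum of the elements of $M_i/M_{i-1}$. All the $z_i$ lie in the nilpotent ideal $J(KM_n)KG$. For $r_1,\dots,r_n\in KG$ and $S\subseteq\{1,\dots,n\}$, put
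$$u_S=1+\sum_{i\in S,\ i\le k}z_ir_i,\qquad v_S=1+\sum_{i\in S,\ i>k}z_ir_i.$$

In the alternating sum over $S$ of the equations $f(u_S^*u_S,v_S^*v_S)=0$, only monomials involving every index survive. The element $z_1=\widehat M_1$ is central and symmetric, and has square zero. After it is taken out of a monomial, the rest may be computed modulo $M_1$, where $z_2$ has the same three properties, and so on. Thus all monomials with a repeated index vanish, and we are left with
$$\widehat M_n\,\varphi(r_1+r_1^*,\dots,r_n+r_n^*)=0.$$
So $K[G/M_n]$ satisfies a nonzero polynomial identity with involution. By Amitsur's theorem [1], it satisfies an ordinary one.

If there is no such chain, we may factor out a finite normal subgroup and assume that no finite normal subgroup has order divisible by $p$. Put $Q=O_{p'}(G)$, and let $A$ be the centre of $\Delta(Q)$. Since $Q$ is abelian-by-finite, $A$ has finite index in $Q$. Let $D$ be the normal subgroup of those $g\in G$ for which $|A:C_A(g)|$ is finite.

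If $D\not\le Q$, then $D/(D\cap Q)$ contains a nontrivial finite normal subgroup $M/(D\cap Q)$ of $G/(D\cap Q)$. The centre of $M$ has finite index, so $M'$ is finite by Schur's theorem. The $p$-part of $M/M'$ is also finite, and its preimage is a finite normal subgroup of $G$. Hence $M$ is a $p'$-group and $M\le Q$, a contradiction. So $D\le Q$.

For $g\notin Q$, the subgroup $(A,g)$ is therefore infinite. So the characters $A\to\overline K^{\times}$ fixed by $g$ form a subgroup of infinite index. If $|G:Q|>d$, Neumann's lemma gives a character with more than $d$ conjugates. These conjugates remain distinct on $A\cap H$ for a suitable finite subgroup $H$ containing the conjugating elements. Clifford's theorem then contradicts Lemma 5. Thus $|G:Q|\le d$, and $G$ is abelian-by-finite. ∎

By Lemma 6, $G$ has a subgroup $H$ of finite index with $H'$ finite. Replacing $H$ by $C_H(H')$, we may assume that it is nilpotent. Its $p'$-part is abelian-by-finite, and its $p$-part has finite commutator subgroup. The theorem of Isaacs and Passman now completes the proof of Theorem 4.

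---

We come to the 'only if' part of Theorem 3. Assume (1). By Theorem 4, $G$ has a normal subgroup $A$ of finite index $m$ with $A'$ a finite $p$-group. We may factor out $A'$, and so assume that $A$ is abelian. We may also assume that (i) fails, so that $K$ is infinite or $A$ has infinite exponent.

We shall use the following observation.

**(3)** *Suppose $r\in KG$ is nonzero and has at most $n$ elements in its support. If $\phi$ is a nonzero polynomial of degree $l$ and $b\in G$ has order greater than $nl$, then $r\phi(b)\ne0$.*

Indeed, the support contains some $g$ such that it contains none of $gb,\dots,gb^l$. The element $gb^l$ then survives in the product.

**Lemma 7.** *For each $c$ there is an $e$ such that $y^e=0$ whenever $y$ is a sum of at most $c$ elements of the form $\lambda g_1[g_2+g_2^{-1},g_3]g_4$, with $\lambda\in K$ and $g_j\in G$.*

*Proof.* Otherwise there are such sums $y_i$ with $y_i^{\,i}\ne0$. Consider $y=(y_i)$ in the ring $\Pi=\prod_{i\ge1}KG$. This ring satisfies (1) and a polynomial identity.

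Put $S=\prod KA$, and let $Z$ be the ring of symmetric elements of $S$ that are central in $\Pi$. Left multiplication by $x\in\Pi$ is an endomorphism of the free right $S$-module $\Pi$. Its characteristic polynomial has $G$-invariant, hence central, coefficients. Multiplying that polynomial by its image under $*$ shows that $\Pi$ is integral over $Z$.

*There is a prime ideal $Q$ of $\Pi$ such that $y\notin Q$ and $Z/(Z\cap Q)$ is infinite.* If $K$ is infinite, any prime avoiding the powers of $y$ will do. Otherwise choose $a_i\in A$ of order at least $i$, and put $a=(a_i)$. For $0\ne\phi\in K[t]$, let $\nu(\phi)=\prod_g\phi(a^g)$, where $g$ runs over a transversal of $A$. This element is central.

The supports of the $y_i$ have bounded size. So repeated use of (3), in a sufficiently late coordinate, shows that $y^k\nu(\phi)\ne0$ for all $k$ and $\phi$. These elements form a multiplicative set, and we choose a prime $Q$ avoiding it. Modulo $Q$, the element $a$ is transcendental over $K$ and integral over $Z$. Hence $Z/(Z\cap Q)$ is infinite.

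Let bars denote images modulo $Q\cap Q^*$. As a union of finite-dimensional algebras, $KG$ has stable range one, and so does $\Pi$. Hence units lift from $\overline\Pi$ to $\Pi$, and $\overline\Pi$ satisfies (1).

The ring $Z$ is a product of commutative algebraic algebras, so each of its elements is the sum of a unit and an idempotent. Therefore the infinite domain $\overline Z$ is local. For each $x\in\overline\Pi$, integrality now shows that $1+zx$ is a unit for infinitely many $z\in\overline Z$. We may take any $z$ in the maximal ideal if that ideal is nonzero, and all but finitely many $z$ if $\overline Z$ is a field.

By Posner's theorem for rings with involution [16], inverting the nonzero symmetric central elements of $\overline\Pi$ gives a $*$-simple algebra $\Lambda$. It is finite-dimensional over its field $F$ of symmetric central elements, and $F$ is infinite. The Zariski closure of $U(\overline\Pi)$ in $\Lambda$ contains every line $1+Fx$ with $x\in\overline\Pi$, and so it is all of $\Lambda$. Thus (1) holds in $\Lambda\otimes_F\overline F$.

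This algebra is $M_n(\overline F)$ with the transpose or symplectic involution, or a product of two copies of $M_n(\overline F)$ exchanged by $*$.

In the exchange case with $n\ge2$, and in the symplectic case with $n\ge4$, the argument of Lemma 5 shows that $GL_2(\overline F)$ satisfies $w$. This contradicts Lemma 1.

In the transpose case with $n\ge2$, work in a $2\times2$ corner and take
$$u=\operatorname{diag}(t,t^{-1}),\qquad v=u\begin{pmatrix}\alpha&\beta\\-\beta&\alpha\end{pmatrix},\qquad \alpha^2+\beta^2=1,\quad\alpha\beta\ne0.$$
Such $\alpha,\beta$ exist in every characteristic, and Lemma 1 again contradicts (1).

So either $n=1$, or $n=2$ and the involution is symplectic. In both cases every $x+x^*$ is central in $\Lambda$. But then $y\in Q$, a contradiction. ∎

*Suppose first that $A$ has infinite exponent.* Apply Lemma 7 to
$$g^{-1}[a+a^{-1},g]=a^g+a^{-g}-a-a^{-1}\qquad(a\in A,\ g\in G).$$
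There is a power $q$ of $p$ such that $b^g+b^{-g}=b+b^{-1}$ for all $b\in A^q$ and $g\in G$. This forces $b^g=b^{\pm1}$, unless $p=2$ and $b^2=1$. After replacing $q$ by $pq$, we have $b^g=b^{\pm1}$ for every $b$ in $B=A^q$.

A group is not the union of two proper subgroups, so each $g$ either centralizes or inverts $B$. Thus $C=C_G(B)$ has index at most $2$. The subgroup $(A,C)$ has exponent dividing $q$, and $C/(A,C)$ is central-by-finite. Hence $C'$ has finite exponent.

For $g,h\in C$ and $b\in B$ we have
$$[gb+(gb)^{-1},h]-b^{-1}[g+g^{-1},h]=(b-b^{-1})[g,h].$$
Given $r\in KC$, Lemma 7 provides an $e$, independent of $b$, with $([g,h]r)^e(b-b^{-1})^e=0$. Since $B$ has infinite exponent, (3) gives $([g,h]r)^e=0$. So $KC$ is commutative modulo its radical, which is nil, and therefore $C'$ is a $p$-group.

If $C=G$, we have (ii). Otherwise factor out $C'$, and choose $t\notin C$. The argument about $A$ applies equally to the abelian normal subgroup $C$. So we may now take $B=C^q$, for a suitable power $q$ of $p$, with $t$ inverting $B$. For $b\in B$,
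$$t[t+t^{-1},b]=(t^2+1)(b-b^{-1}).$$
By Lemma 7 and (3), the element $t^2+1$ is nilpotent. Its augmentation is $2$, so $p=2$.

The elements $t^2$ and $cc^t$ $(c\in C)$ generate a central subgroup $N$. We have $(cc^t)^q=1$. Also $t^{4q}=1$, because $t$ both fixes and inverts $t^{2q}$. Thus $N$ is a $2$-group of finite exponent, and $G/N$ is generalized dihedral. This gives (iv).

*Suppose now that $G$ has finite exponent*, so that $K$ is infinite. For odd $p$, the theorem of [7] says precisely that (ii) or (iii) holds. Let $p=2$. By Lemma 7, the elements $[x+x^*,y]$ generate a nil ideal.

Let $H$ be a finite subgroup, and $\rho$ an irreducible representation of $H$ over $\overline K$, of degree $n\geq2$. Then $\rho(x+x^*)$ is scalar for all $x\in\overline KH$. From $(xy)^*=y^*x^*$ it follows that $XY+YX$ lies in the span of $1,X,Y$ for all $n\times n$ matrices $X,Y$. The matrix units $e_{12},e_{23}$ show that this forces $n=2$.

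If $\rho(g)$ is not scalar, the fact that $\rho(g)+\rho(g)^{-1}$ is scalar gives $\det\rho(g)=1$. Such elements generate $\rho(H)$, so $\rho(H)\le SL_2(\overline K)$. By Dickson's classification, $\rho(H)$ is either dihedral of twice odd order or $SL_2(2^k)$ with $k\ge2$. The latter is excluded, as its Steinberg representation has degree greater than $2$.

The kernels of the irreducible representations intersect in $O_2(H)$. So the elements of odd order in $H$ commute modulo $O_2(H)$. As this holds for every finite $H$, the elements of odd order in $G$ generate a normal subgroup whose commutator subgroup is a $2$-group.

Factor out $O_2(G)$. The elements of odd order now form an abelian normal subgroup $M$, and $G/M$ is a $2$-group. The centralizer of $M$ is the direct product of $M$ and a normal $2$-subgroup, so it equals $M$.

For $a\in M$, the nilpotent element $a^g+a^{-g}-a-a^{-1}$ of $KM$ must be zero. As before, each $g$ centralizes or inverts $M$. So $G$ is abelian or generalized dihedral, and (ii) or (iv) holds. This completes the 'only if' part of Theorem 3.

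---

For the 'if' part, we use the fact that a normal subgroup of finite exponent can be factored out of the unit group: an identity $w=1$ modulo that subgroup gives an identity $w^e=1$. A finite normal $p$-subgroup of $G$ defines a nilpotent ideal. So we may again assume that $G$ has an abelian normal subgroup $A$ of finite index $m$.

Embed $KG$ in $M_m(KA)$. If an ideal $\mathfrak a$ of $KA$ is nil of bounded index, then so is $M_m(\mathfrak a)$, and $1+M_m(\mathfrak a)$ has finite exponent.

In case (i), take $\mathfrak a=J(KA)$. The ring $KA/\mathfrak a$ embeds in a direct power of one finite field. Hence $U(KG)$ has finite exponent.

In the remaining cases, with $N=O_p(G)$ in case (iii), take for $\mathfrak a$ the kernel of $KA\to K[A/(A\cap N)]$. Since $N/(A\cap N)$ is a finite $p$-group, the kernel of $U(KG)\to U(K[G/N])$ has finite exponent, say $e$. It remains to check that squares of symmetric elements are central in $K[G/N]$, for then the symmetric units of $KG$ satisfy $(x^2,y)^e=1$.

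For abelian groups and Hamiltonian $2$-groups, the symmetric elements are themselves central. For a generalized dihedral group $C\rtimes\langle t\rangle$, they are the elements $a+bt$ with $a,b\in KC$ and $a=a^*$. In characteristic $2$,
$$(a+bt)^2=a^2+bb^*.$$
This is a symmetric element of $KC$, and so it is central. Theorem 3 is proved.
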